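\documentclass[11pt,a4paper]{article}

\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\ot}{\otimes}
\newcommand{\tri}{\mathbin{\triangleleft}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

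\title{\(V_n\) and the Colored Links--Gould Invariants:\\
A Proof by Uniqueness of the Braiding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The knot invariant \(V_n\) of Garoufalidis and Kashaev is defined by a braid
operator \(T_n\) on a \(4n\)-dimensional module over a Nichols algebra.  Liu
identified it with a colored Links--Gould invariant by constructing a
completed quantum double and its universal \(R\)-matrix.  We give a short
proof that needs neither.  The operator \(T_n\) is determined by two
properties: it commutes with two explicit operators, and it sends
\(a\ot1\) to \(1\ot a\).  The Links--Gould braiding has both properties once
it is rescaled and conjugated by a two-term twist and a diagonal one, and
these operations do not change the invariant of a long knot.  Hence, for
every oriented knot \(\cK\), every \(n\geq1\) and every \(\beta\neq0,-1\),
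\[
 V_{n,\cK}(Q^{2n\beta+n},Q^2)
 =LG^{(n)}_{\cK}(Q^{-n\beta},Q^{-1})
 =LG^{(n)}_{\overline\cK}(Q^{n\beta},Q),
\]
and the long-knot operator of \(T_n\) is scalar.
\end{abstract}

\tableofcontents

\section{Introduction}

Two sequences of two-variable knot invariants are attached to spaces of
dimension \(4n\).  One is \(V_n\), computed from a braid operator \(T_n\) on a
module \(Y_n\) over a Nichols algebra of rank two.  The other is
\(LG^{(n)}\), computed from the braiding \(c\) of a typical
\(U_q(\mathfrak{sl}(2|1))\)-module \(W\).  This paper gives a direct proof
that they agree.

The idea is to recognize \(T_n\) by its symmetries.  The Nichols algebra has
two generators, and \(T_n\) commutes with their action on \(Y_n\ot Y_n\).
Under this action \(Y_n\ot1\) generates the whole tensor square, and on
\(Y_n\ot1\) the operator \(T_n\) is the flip.  Thus \(T_n\) is known as soon
as the action is known.  We locate the same action inside the quantum group
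and obtain
\[
 c\ \xrightarrow{\ \text{odd reflection}\ }\ \Xi\,c\,\Xi^{-1}
 \ \xrightarrow{\ \text{diagonal gauge}\ }\
 g\,\Xi\,c\,\Xi^{-1}g^{-1}=\text{scalar}\cdot T_n .
\]

\subsection{Related work and scope}

The invariant \(LG^{(1)}\) is due to Links and Gould \cite{LG}, and the
ribbon-category setting for typical modules is that of Geer and
Patureau-Mirand \cite{GP}.  Garoufalidis and Kashaev defined \(V_n\) in
\cite{GK}.  The equality of the two sequences was proved for \(n=1\) by a
cubic skein theory whose relations were checked by computer \cite{Skein}.
It was conjectured for all \(n\), and proved for \(n=2\) by cabling, in
\cite[Conjecture~1.4 and Theorem~1.5]{ColoredLG}.

The closest work is that of Liu \cite{Liu}, which contains the main theorem
below and the only earlier proof for all \(n\) that we know.  That proof
constructs a Hopf pairing, shows that it is perfect in every degree, forms a
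completed double with a universal \(R\)-matrix, splits off a central factor,
and transports the duality maps through explicit gauges.  It then changes the
Borel subalgebra using results on Etingof--Kazhdan quantization and the
Kontsevich integral.  None of these steps is needed here, and no result of
\cite{Liu} is used.  We do take two ideas from it: the Nichols generators
should correspond to a system of two odd simple roots, and a diagonal gauge
should account for the automorphism in the definition of \(T_n\).

Our other tools also have precedents.  Determining an \(R\)-matrix from
intertwining relations and a normalization is classical; see, for example,
\cite[Chapter~4]{Lusztig}.  Changing the Borel subalgebra by twisting with a
factor of the universal \(R\)-matrix is an idea of Khoroshkin and Tolstoy
\cite{KTtwist}, and diagonal twists go back to Reshetikhin \cite{Res}.  It is
well known that twists preserve knot invariants; compare
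\cite[Lemma~5.3]{LNV} and \cite[Lemma~2.7]{Extending}.  We prove the few
instances of these principles that we need.  The new point is the
characterization of \(T_n\) in Proposition~\ref{prop:unique}, which reduces
the comparison to short computations with generators.  Apart from elementary
\(U_q(\mathfrak{sl}_2)\) theory, the only inputs are the facts that enter the
definitions of the two invariants.  They are stated in
Section~\ref{sec:conv}.

\subsection{Main results}

Let \(\kk\) be a field of characteristic zero, \(\KK=\kk((\hbar))\), and
\(Q^x=e^{\hbar x}\).  We write \(\overline\cK\) for the mirror image of
\(\cK\).  The invariant \(LG^{(n)}\) equals \(1\) on the unknot and is written
in the variables of \cite{Liu}; see \eqref{eq:LG}.

\begin{theorem}[Main theorem]\label{thm:main}
Let \(n\geq1\) and \(\beta\in\kk\setminus\{0,-1\}\).  For every oriented knot
\(\cK\), the long-knot operator of \(T_n\) is a scalar multiple of
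\(\id_{Y_n}\), and the scalar is
\begin{equation}\label{eq:main}
 V_{n,\cK}(Q^{2n\beta+n},Q^2)
 =LG^{(n)}_{\cK}(Q^{-n\beta},Q^{-1})
 =LG^{(n)}_{\overline\cK}(Q^{n\beta},Q).
\end{equation}
\end{theorem}

It follows from a statement about the braid operators themselves.  Twists are
defined in Section~\ref{sec:twists}.

\begin{theorem}[Comparison of braidings]\label{thm:braiding}
There are a linear isomorphism \(Y_n\cong W\), a twist \(\cF\) and a scalar
\(\lambda\neq0\), all explicit, such that
\(\cF\,c\,\cF^{-1}=\lambda T_n\) on \(W\ot W\).
\end{theorem}

\subsection{Outline of the proof}

Section~\ref{sec:module} identifies \(Y_n\) with \(W\).  Each carries two
operators of square zero, and each is determined by a single constant, which
we compute.  Section~\ref{sec:T} characterizes \(T_n\).
Section~\ref{sec:twists} shows that twists preserve the state sum and
constructs \(\cF\).  Section~\ref{sec:LG} proves both theorems.

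\section{Conventions}\label{sec:conv}

Fix \(n\) and \(\beta\), and put
\[
 \alpha=n\beta,\qquad \epsilon=Q-Q^{-1},\qquad
 [x]=(Q^x-Q^{-x})/\epsilon .
\]
Then \([\alpha]\), \([\alpha+n]\) and \([n]\) are nonzero.  All our data are
defined over \(\mathbb Q(\beta)((\hbar))\), and \(\mathbb Q(\beta)\) embeds in
\(\mathbb C\), so we may assume \(\kk=\mathbb C\).

\subsection[The invariant Vn]{The invariant \(V_n\)}

We recall the definition from \cite{GK}.  Let
\(B=\KK\langle x_1,x_2\rangle/(x_1^2,x_2^2)\).  It is bigraded, and the
alternating words form a basis.  Let \(\chi\) be the bicharacter of the
grading with
\[
 \chi(x_i,x_i)=-1,\qquad \chi(x_1,x_2)=\chi(x_2,x_1)=-Q .
\]
The coproduct \(\Delta_B(b)=\sum b'\ot b''\) makes the \(x_i\) primitive and
is multiplicative for the product
\((a_1\ot a_2)(b_1\ot b_2)=\chi(a_2,b_1)\,a_1b_1\ot a_2b_2\).  Set
\[
 t=Q^{2\alpha+n},\qquad t_1=Q^{-2\alpha-2n},\qquad t_2=Q^{2\alpha},
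\]
and let \(\varphi\) be the automorphism of \(B\) with
\(\varphi(x_i)=t_ix_i\).  The operators
\[
 X_ia=ax_i-t_i\,\chi(a,x_i)\,x_ia\qquad(a\text{ homogeneous})
\]
have square zero, so \(a\tri x_i=X_ia\) defines a right action of \(B\) on
itself.  The words of length less than \(2n\), together with
\[
 v_n=(x_1x_2)^n+t\,(x_2x_1)^n,
\]
span a submodule \(Y=Y_n\) of dimension \(4n\).  The braid operator \(T=T_n\)
on \(Y\ot Y\) is
\begin{equation}\label{eq:T}
 T(a\ot b)=\sum\chi(a,b')\,\varphi(b')\ot(a\tri b'').
\end{equation}

An upward long-knot diagram is \emph{normal} if all its caps and cups are
oriented from right to left, and \emph{balanced} if its writhe is zero.  Every
knot has a balanced normal diagram.  For a finite-dimensional space \(M\) and
an automorphism \(r\) of \(M\ot M\), put
\[
 \widetilde r=(\ev\ot1\ot1)(1\ot r\ot1)(1\ot1\ot\coev)
 \colon M^*\ot M\longrightarrow M\ot M^* .
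\]
Assume that \(\widetilde r\) and \(\widetilde{r^{-1}}\) are invertible.  The
state sum \(J_r(D)\in\operatorname{End}(M)\) of a normal diagram \(D\) is the
composite of the following local maps \cite[Section~2]{GK}.  Upward and
downward strands carry \(M\) and \(M^*\).  Caps and cups give \(\ev\) and
\(\coev\).  A crossing of sign \(\pm\) gives
\begin{equation}\label{eq:weights}
 r^{\pm1},\qquad \widetilde{r^{\pm1}},\qquad (r^{\pm1})^*,\qquad
 \bigl(\widetilde{r^{\mp1}}\bigr)^{-1}
\end{equation}
when its lower ends are \(\uparrow\uparrow\), \(\downarrow\uparrow\),
\(\downarrow\downarrow\), \(\uparrow\downarrow\), respectively.  The long-knot
operator of \(\cK\) is \(J_T(D)\) for a balanced normal diagram \(D\) of
\(\cK\), and \(V_{n,\cK}(t,Q^2)\) is its diagonal entry at \(1\in Y\).

\subsection{The colored Links--Gould invariant}

Weights are pairs \(\mu=(\mu_1,\mu_2)\).  The simple roots are
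\(\gamma_1=(2,-1)\) and \(\gamma_2=(-1,0)\), and the form
\[
 \ip\mu\nu=-\mu_1\nu_2-\mu_2\nu_1-2\mu_2\nu_2
\]
satisfies \(\ip{\gamma_i}\mu=\mu_i\).  The Hopf superalgebra
\(U=U_Q(\mathfrak{sl}(2|1))\) has Cartan generators \(H_i\) and
\(K_i=Q^{H_i}\), which act on weight \(\mu\) by \(\mu_i\) and \(Q^{\mu_i}\).
Its generators \(E_i,F_i\) have weights \(\gamma_i,-\gamma_i\), and only
\(E_2,F_2\) are odd.  They satisfy
\begin{gather*}
 E_iF_j-(-1)^{|E_i||F_j|}F_jE_i=\delta_{ij}[H_i],\qquad E_2^2=F_2^2=0,\\
 E_1^2E_2-[2]E_1E_2E_1+E_2E_1^2=0,
\end{gather*}
and the same Serre relation for the \(F_i\).  Tensor products obey the Koszul
sign rule, and
\[
 \Delta(E_i)=E_i\ot K_i+1\ot E_i,\qquad
 \Delta(F_i)=F_i\ot1+K_i^{-1}\ot F_i .
\]
We use two standard facts; see \cite[Sections~1.2 and~2]{GP} and
\cite[Section~3]{ColoredLG}.

\medskip\noindent
\textbf{The braiding} \cite{KT,Yamane}.  Finite-dimensional weight modules
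form a ribbon category with braiding \(\tau\cR\).  Here \(\tau\) is the super
flip, and the universal \(R\)-matrix is \(\cR=Q^\Omega\Theta\), where
\(Q^\Omega\) acts on weights \(\mu,\nu\) by \(Q^{\ip\mu\nu}\) and
\begin{equation}\label{eq:Theta}
 \Theta=\sum_{\nu\geq0}\Theta_\nu,\qquad
 \Theta_\nu\in U^+_\nu\ot U^-_{-\nu},\qquad
 \Theta_0=1,\qquad \Theta_{\gamma_2}=-\epsilon\,E_2\ot F_2 .
\end{equation}
The subalgebras \(U^+\) and \(U^-\) are generated by the \(E_i\) and by the
\(F_i\).

\medskip\noindent
\textbf{The module.}  The simple module \(W\) of highest weight
\((n-1,\alpha)\) has dimension \(4n\).  Its weights, with multiplicity, are
\begin{equation}\label{eq:Wweights}
 (n-1-2j+k-l,\ \alpha+j+l),\qquad 0\leq j<n,\quad k,l\in\{0,1\}.
\end{equation}
Its highest vector \(v_0\) may be given either parity, and \(W=U^-v_0\).

\medskip
Let \(\RT\) be the Reshetikhin--Turaev functor on framed oriented tangles
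colored by \(W\) \cite{RT}.  It sends the positive crossing to the braiding
\(c=\tau\cR\) of \(W\ot W\).  If \(D\) is a balanced long-knot diagram of
\(\cK\), then \(\RT(D)\) is a module endomorphism of \(W\).  It preserves the
weight line of the generator \(v_0\), and so it is a scalar:
\begin{equation}\label{eq:L}
 \RT(D)=L_\cK(Q^\alpha,Q)\,\id_W .
\end{equation}
Two conventions for the variables are in use.  In the December 2025 version of
\cite{ColoredLG}, the colored Links--Gould polynomial is \(L_\cK\) itself.  In
\cite{Liu}, as in \cite{Skein} and the older literature, the variables are
inverted, so that the Cartan factor of the \(R\)-matrix is \(Q^{-\Omega}\).
We follow the latter convention:
\begin{equation}\label{eq:LG}
 LG^{(n)}_\cK(Q^\alpha,Q)=L_\cK(Q^{-\alpha},Q^{-1}).
\end{equation}
The right side is obtained by replacing \(\hbar\) with \(-\hbar\).

\section[The 4n-dimensional module]{The \(4n\)-dimensional module}
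\label{sec:module}

\subsection{Two odd generators}

In \(U\), put
\[
 e_1=F_2K_2^{-1},\qquad e_2=E_1E_2-Q^{-1}E_2E_1 .
\]
These elements are odd, of weights \(\delta_1=-\gamma_2\) and
\(\delta_2=\gamma_1+\gamma_2\).  They satisfy
\begin{gather}
 E_1e_2=Qe_2E_1,\qquad E_2e_2=-Qe_2E_2,\qquad
 F_2e_2+e_2F_2=Q^{-1}E_1K_2,\label{eq:rel1}\\
 e_1^2=e_2^2=0,\qquad E_1=e_1e_2+Qe_2e_1 .\label{eq:rel2}
\end{gather}
Indeed, the first relation in \eqref{eq:rel1} is the Serre relation, and the
second follows from \(E_2^2=0\).  The left side of the third is
\(E_1([H_2]-Q^{-1}[H_2-1])\), which equals the right side.  The first two
relations give \(e_2^2=-Q^{-2}e_2^2\), so \(e_2^2=0\), while \(e_1^2=0\) is
clear.  The third gives the formula for \(E_1\), since
\(K_2^{-1}e_2=Qe_2K_2^{-1}\).

By \eqref{eq:Wweights}, the weight \(\Lambda=(-n,\alpha+n)\) occurs once in
\(W\).  Let \(w\) be a nonzero vector of this weight.  All eigenvalues of
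\(H_1\) on \(W\) lie between \(-n\) and \(n\), so
\begin{equation}\label{eq:w}
 E_2w=F_1w=F_1F_2w=0 .
\end{equation}

\subsection[Comparison of Y and W]{Comparison of \(Y\) and \(W\)}

\begin{lemma}\label{lem:basis}
Let \(X_1,X_2\) be operators of square zero on a space \(M\) of dimension
\(4n\).  Suppose that, for some \(m\in M\) and some scalar \(\kappa\),
\[
 (X_2X_1)^nm=\kappa\,(X_1X_2)^nm\neq0 .
\]
Then the vectors \(pm\), where \(p\) is \((X_1X_2)^n\) or an alternating word
in \(X_1,X_2\) of length less than \(2n\), form a basis of \(M\).  The
matrices of \(X_1,X_2\) in this basis depend only on \(n\) and \(\kappa\).
\end{lemma}

\begin{proof}
The vector \((X_1X_2)^nm\) is killed by both \(X_1\) and \(X_2\), so all words
of length greater than \(2n\) kill \(m\).  Suppose that the \(4n\) listed
vectors satisfy a nontrivial relation, and let \(p\) be a shortest word
occurring in it.  Choose \(p'\) so that \(p'p\) is alternating of length
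\(2n\).  Then \(p'\) kills every other term of the relation: a longer word
becomes too long, and another word of the same length acquires a square.
Hence \(p'pm=0\), a contradiction.  The last assertion is now clear.
\end{proof}

\begin{proposition}\label{prop:module}
The space \(Y\) is generated by \(1\) under \(X_1,X_2\).  There is a linear
isomorphism \(Y\to W\) that sends \(1\) to \(w\) and carries \(X_i\) to
\(e_i\).
\end{proposition}

\begin{proof}
We show that \((Y,X_1,X_2,1)\) and \((W,e_1,e_2,w)\) both satisfy the
hypothesis of Lemma~\ref{lem:basis} with \(\kappa=-[\alpha+n]/[\alpha]\).

In \(Y\), put \(C_k=(x_1x_2)^kx_1\).  The definition of \(X_i\) gives
\(X_11=(1-t_1)C_0\) and, for \(k\geq1\),
\[
 X_2C_{k-1}=(x_1x_2)^k+t_2Q^k(x_2x_1)^k,\qquad
 X_1X_2C_{k-1}=(1-Q^{2k-2n})\,C_k .
\]
The same calculation applies with the indices \(1\) and \(2\) exchanged.
Since \(t_2Q^n=t\) and \(t_1Q^n=t^{-1}\), we obtain
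\[
 (X_2X_1)^n1=(1-t_1)Pv_n,\qquad (X_1X_2)^n1=t^{-1}(1-t_2)Pv_n,
\]
where \(P=\prod_{k=1}^{n-1}(1-Q^{2k-2n})\neq0\).  Both vectors are nonzero,
and their ratio is \(t(1-t_1)/(1-t_2)=\kappa\).

In \(W\), put \(u=E_1^nw\).  It is nonzero, because \(w\) is a lowest vector
of weight \(-n\) for the subalgebra \(U_Q(\mathfrak{sl}_2)\) generated by
\(E_1,F_1,K_1^{\pm1}\).  Its weight is \((n,\alpha)\), so \(F_2u=0\) and
\[
 e_1E_2u=K_2^{-1}[H_2]u=Q^{-\alpha}[\alpha]\,u .
\]
On the other hand, induction from \(E_2E_1=Q(E_1E_2-e_2)\) and
\eqref{eq:rel1} gives
\[
 E_2E_1^n=Q^n\bigl(E_1^nE_2-[n]\,e_2E_1^{n-1}\bigr),
\]
and \eqref{eq:rel2} gives \(e_1e_2E_1^{n-1}=(e_1e_2)^n\).  As \(E_2w=0\), it
follows that \(e_1E_2u=-Q^n[n](e_1e_2)^nw\).  Finally,
\(u=(e_1e_2)^nw+Q^n(e_2e_1)^nw\), again by \eqref{eq:rel2}.  Therefore
\[
 (e_1e_2)^nw=-Q^{-\alpha-n}\frac{[\alpha]}{[n]}\,u,\qquad
 (e_2e_1)^nw=Q^{-\alpha-n}\frac{[\alpha+n]}{[n]}\,u .
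\]
These vectors are nonzero and their ratio is again \(\kappa\).
\end{proof}

From now on we identify \(Y\) with \(W\).  A vector \(b\) of bidegree
\((b_1,b_2)\) has weight \(\mu=\Lambda+b_1\delta_1+b_2\delta_2\) and parity
\(|b|=|w|+b_1+b_2\).  We have \(\ip{\delta_i}{\delta_i}=0\),
\(\ip{\delta_1}{\delta_2}=1\) and \(t_i=Q^{2\ip{\delta_i}\Lambda}\).  Hence
\begin{equation}\label{eq:dictionary}
 t_i\,\chi(b,x_i)=(-1)^{|b|+|w|}\,Q^{\ip{\delta_i}{\mu+\Lambda}} .
\end{equation}

\section[A characterization of Tn]{A characterization of \(T_n\)}
\label{sec:T}

Define operators \(Z_1,Z_2\) on \(Y\ot Y\) by
\begin{equation}\label{eq:Z}
 Z_i(a\ot b)=a\ot X_ib+t_i\,\chi(b,x_i)\,X_ia\ot b .
\end{equation}

\begin{proposition}\label{prop:unique}
The operator \(T\) is the only endomorphism of \(Y\ot Y\) that commutes with
\(Z_1\) and \(Z_2\) and sends \(a\ot1\) to \(1\ot a\) for all \(a\in Y\).
\end{proposition}

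\begin{proof}
The equality \(T(a\ot1)=1\ot a\) is immediate from \eqref{eq:T}.  Since
\(\Delta_B\) is multiplicative,
\[
 \Delta_B(X_ib)=\sum\Bigl(b'\ot b''x_i+\chi(b'',x_i)\,X_ib'\ot b''
 -t_i\,\chi(b,x_i)\chi(x_i,b')\,b'\ot x_ib''\Bigr).
\]
Substitute this into \eqref{eq:T} to compute \(T(a\ot X_ib)\).  Because
\(\varphi X_i=t_iX_i\varphi\), the first two terms contribute
\[
 \sum\chi(a,b')\Bigl(\varphi(b')\ot X_i(a\tri b'')
 +t_i\,\chi(a,x_i)\chi(b'',x_i)\,X_i\varphi(b')\ot(a\tri b'')\Bigr),
\]
which is \(Z_iT(a\ot b)\).  The third contributes
\(-t_i\chi(b,x_i)\,T(X_ia\ot b)\).  Thus \(TZ_i=Z_iT\).

If two endomorphisms have the stated properties, the kernel of their
difference contains \(Y\ot1\) and is stable under the \(Z_i\).  By
\eqref{eq:Z}, if it contains \(Y\ot b\) with \(b\) homogeneous, then it
contains \(Y\ot X_ib\).  Since \(1\) generates \(Y\), the kernel is all of
\(Y\ot Y\).
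\end{proof}

\section{Twists and normal long knots}\label{sec:twists}

\subsection{Invariance of the state sum}

Let \(\cG\) be a strict monoidal functor from framed oriented tangles to
vector spaces.  Its objects are indexed by words \(\bu\) in \(\uparrow\) and
\(\downarrow\).  An example is \(\RT\), with the module structures and
parities forgotten.  A \emph{twist} of \(\cG\) is a family of automorphisms
\(\cF_{\bu,\bv}\) of \(\cG(\bu)\ot\cG(\bv)\) that is natural with respect to
tangles in both arguments, is the identity when either word is empty, and
satisfies
\begin{equation}\label{eq:cocycle}
 (\cF_{\bu,\bv}\ot1)\,\cF_{\bu\bv,\bz}=(1\ot\cF_{\bv,\bz})\,\cF_{\bu,\bv\bz}.
\end{equation}
We abbreviate \(\cF_{\uparrow,\uparrow}\) to \(\cF\).

\begin{lemma}\label{lem:twist}
Let \(s\) be the value of \(\cG\) on the positive crossing, let \(\cF\) be a
twist of \(\cG\), and let \(r\) be a nonzero multiple of \(\cF s\cF^{-1}\).
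Then \(J_r\) is defined, and \(J_r(D)=\cG(D)\) for every balanced normal
diagram \(D\).
\end{lemma}

\begin{proof}
Rescaling \(r\) by \(\lambda\) rescales the maps \eqref{eq:weights} by
\(\lambda^{\pm1}\), which has no effect on a balanced diagram.  So assume
\(r=\cF s\cF^{-1}\).

By \eqref{eq:cocycle}, there are automorphisms \(\Gamma_\bu\) of \(\cG(\bu)\),
equal to the identity for words of length at most one, with
\(\Gamma_{\bu\bv}=(\Gamma_\bu\ot\Gamma_\bv)\cF_{\bu,\bv}\).  For a tangle
\(S\colon\bu\to\bv\), put \(\cG'(S)=\Gamma_\bv\,\cG(S)\,\Gamma_\bu^{-1}\).
Naturality of \(\cF\) makes \(\cG'\) a strict monoidal functor.  It agrees
with \(\cG\) on long knots and sends the positive crossing to \(r\).

The right-to-left cap and cup satisfy the zigzag identities.  We may therefore
identify \(\cG'(\downarrow)\) with \(\cG'(\uparrow)^*\) so that their images
are \(\ev\) and \(\coev\).  Crossings with lower ends \(\downarrow\uparrow\)
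or \(\downarrow\downarrow\) are obtained from upward crossings by bending
strands with these caps and cups, so \(\cG'\) sends them to
\(\widetilde{r^{\pm1}}\) and \((r^{\pm1})^*\).  By the second Reidemeister
move, a crossing with lower ends \(\uparrow\downarrow\) is inverse to the
crossing of opposite sign with lower ends \(\downarrow\uparrow\).  Thus the
partial transposes are invertible, and \(\cG'\) takes the values
\eqref{eq:weights}.  Hence \(J_r(D)=\cG'(D)=\cG(D)\).
\end{proof}

\subsection{The odd reflection}

Put \(k_1=K_2^{-1}\) and \(k_2=K_1K_2\), so that \(k_i\) acts on weight
\(\mu\) by \(Q^{\ip{\delta_i}\mu}\).  Let
\[
 \Xi=1-\epsilon\,E_2\ot F_2,\qquad \Xi^{-1}=1+\epsilon\,E_2\ot F_2 .
\]

\begin{lemma}\label{lem:Xi}
The action of \(\Xi\) is a twist of \(\RT\), and
\(\Xi\,\Delta(e_i)\,\Xi^{-1}=e_i\ot k_i+1\ot e_i\) for \(i=1,2\).
\end{lemma}

\begin{proof}
Naturality and the condition on empty words are clear.  Since
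\(\epsilon(E_2F_2+F_2E_2)=K_2-K_2^{-1}\), we have
\begin{multline*}
 (\Xi\ot1)(\Delta\ot\id)(\Xi)-(1\ot\Xi)(\id\ot\Delta)(\Xi)\\
 =-\epsilon\,E_2\ot(K_2-K_2^{-1})\ot F_2
 +\epsilon^2E_2\ot(F_2E_2+E_2F_2)\ot F_2=0,
\end{multline*}
which is \eqref{eq:cocycle}.  For the same reason,
\[
 \Xi\,\Delta(F_2)-(F_2\ot1+K_2\ot F_2)\,\Xi
 =\bigl(K_2^{-1}-K_2+\epsilon(E_2F_2+F_2E_2)\bigr)\ot F_2=0 .
\]
Multiplying by \(K_2^{-1}\ot K_2^{-1}\), which commutes with \(\Xi\), settles
the case \(i=1\).

For \(i=2\), put \(A=e_2\ot k_2+1\ot e_2\).  Expanding the coproduct gives
\(\Delta(e_2)=A+\epsilon Q^{-1}E_2\ot E_1K_2\).  By \eqref{eq:rel1} and
\(k_2F_2=QF_2k_2\),
\begin{align*}
 (E_2\ot F_2)A-A(E_2\ot F_2)
 &=-(E_2e_2+Qe_2E_2)\ot F_2k_2+E_2\ot(F_2e_2+e_2F_2)\\
 &=Q^{-1}E_2\ot E_1K_2 .
\end{align*}
As \(E_2^2=0\), it follows that \(\Xi\,\Delta(e_2)=A\,\Xi\).
\end{proof}

\subsection{The diagonal gauge}

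Let \(N(\bv)\) be the number of letters \(\uparrow\) in \(\bv\) minus the
number of letters \(\downarrow\).  Tangles preserve \(N\), and their images
under \(\RT\) preserve weight and parity.  Call a family \(g_{\bu,\bv}\) a
\emph{bicharacter} if it multiplies \(a\ot b\) by a nonzero scalar that is
multiplicative in the triple (weight, parity, \(N\)) of each of \(a\) and
\(b\).  A bicharacter is a twist.  Moreover,
\begin{equation}\label{eq:product}
 \begin{gathered}
 \text{if \(g\) is a bicharacter and \(\cF\) is a twist preserving}\\
 \text{total weight and parity, then \(g\cF\) is a twist.}
 \end{gathered}
\end{equation}
Indeed, \(g_{\bu\bv,\bz}\) commutes with \(\cF_{\bu,\bv}\ot1\), and
\(g_{\bu,\bv\bz}\) commutes with \(1\ot\cF_{\bv,\bz}\), so the two instances
of \eqref{eq:cocycle} can be multiplied.

For a homogeneous vector \(a\) of weight \(\mu\), put
\(\psi(a)=(-1)^{|a||w|}Q^{\ip\mu\Lambda}\).  We shall use the bicharacter
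\[
 g_{\bu,\bv}(a\ot b)=(-1)^{|a||b|}\,\psi(a)^{N(\bv)}\,a\ot b
\]
and the resulting twist \(\cF=g\,\Xi\) of \(\RT\).

\section{Identification with the colored Links--Gould invariant}
\label{sec:LG}

\subsection{The braid operators}

\begin{proof}[Proof of Theorem~\ref{thm:braiding}]
We check that \(\psi(w)^{-1}\cF c\,\cF^{-1}\) has the two properties in
Proposition~\ref{prop:unique}.

The braiding \(c\) commutes with \(\Delta(e_i)\).  Let \(a,b\in W\) be
homogeneous, with \(b\) of weight \(\mu\).  By Lemma~\ref{lem:Xi},
\[
 \Xi\,\Delta(e_i)\,\Xi^{-1}(a\ot b)
 =Q^{\ip{\delta_i}\mu}e_ia\ot b+(-1)^{|a|}a\ot e_ib .
\]
Conjugation by \(g\) multiplies the first term by
\((-1)^{|b|+|w|}Q^{\ip{\delta_i}\Lambda}\) and the second by \((-1)^{|a|}\).
By \eqref{eq:dictionary}, the result is \(Z_i(a\ot b)\).  Hence
\(\cF c\,\cF^{-1}\) commutes with \(Z_1\) and \(Z_2\).

Next let \(W_0\) be the span of \(w\) and \(F_2w\).  It is stable under
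\(F_2\), and by \eqref{eq:w} it is killed by \(F_1\).  So only \(\Theta_0\)
and \(\Theta_{\gamma_2}\) act nontrivially on \(W\ot W_0\), and \(\Theta=\Xi\)
there by \eqref{eq:Theta}.  Thus \(\Theta\,\Xi^{-1}\) fixes \(a\ot w\).  Also
\(\Xi\) fixes \(w\ot a\), since \(E_2w=0\).  Therefore
\[
 \Xi\,c\,\Xi^{-1}(a\ot w)=\Xi\,\tau\,Q^\Omega(a\ot w)=\psi(a)\,w\ot a .
\]
Conjugating by \(g\) gives \(\cF c\,\cF^{-1}(a\ot w)=\psi(w)\,w\ot a\).  Since
\(w\) corresponds to \(1\in Y\), Proposition~\ref{prop:unique} yields
\(\cF c\,\cF^{-1}=\psi(w)\,T\).
\end{proof}

\subsection{Mirror images}

The second equality in \eqref{eq:main} is the usual mirror symmetry of quantum
invariants.  We include a proof, by the same method.

\begin{lemma}\label{lem:mirror}
\(L_\cK(Q^{-\alpha},Q^{-1})=L_{\overline\cK}(Q^\alpha,Q)\).
\end{lemma}

\begin{proof}
Replacing \(\hbar\) with \(-\hbar\) does not change the relations among the
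\(H_i,E_i,F_i\), so it does not change \(W\).  It replaces \(c\) with a
braiding \(\bar c=\tau Q^{-\Omega}\bar\Theta\) that commutes with
\[
 F_i\ot1+K_i\ot F_i=Q^{-\Omega}\Delta^{\mathrm{op}}(F_i)\,Q^\Omega
 =\Theta\,\Delta(F_i)\,\Theta^{-1}.
\]
The operator \(\Theta c^{-1}\Theta^{-1}=\tau Q^{-\Omega}\Theta^{-1}\) also
commutes with these elements.  It agrees with \(\bar c\) on \(v_0\ot W\),
where \(\Theta\) and \(\bar\Theta\) act as the identity.  As \(W=U^-v_0\), the
induction in Proposition~\ref{prop:unique}, with the tensor factors exchanged,
gives \(\bar c=\Theta c^{-1}\Theta^{-1}\).

For \(\cR\), condition \eqref{eq:cocycle} is the Yang--Baxter equation.  So
\(\cR\) is a twist, and so is \(\Theta=Q^{-\Omega}\cR\) by
\eqref{eq:product}.  It is also a twist of the functor
\(S\mapsto\RT(\overline S)\), where \(\overline S\) is \(S\) with all
crossings switched.  This functor sends the positive crossing to \(c^{-1}\).
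For a balanced normal diagram \(D\) of \(\cK\), Lemma~\ref{lem:twist} now
gives \(J_{\bar c}(D)=L_{\overline\cK}(Q^\alpha,Q)\id\).  The same lemma with
the trivial twist gives \(J_{\bar c}(D)=L_\cK(Q^{-\alpha},Q^{-1})\id\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(D\) be a balanced normal diagram of \(\cK\).  By
Theorem~\ref{thm:braiding}, Lemma~\ref{lem:twist} and \eqref{eq:L},
\[
 J_T(D)=\RT(D)=L_\cK(Q^\alpha,Q)\,\id .
\]
So the long-knot operator is scalar, and
\(V_{n,\cK}(Q^{2\alpha+n},Q^2)=L_\cK(Q^\alpha,Q)\).  By \eqref{eq:LG} this
equals \(LG^{(n)}_\cK(Q^{-\alpha},Q^{-1})\).  By Lemma~\ref{lem:mirror},
applied to \(\overline\cK\), it also equals
\(L_{\overline\cK}(Q^{-\alpha},Q^{-1})=LG^{(n)}_{\overline\cK}(Q^\alpha,Q)\).
Since \(\alpha=n\beta\), this is \eqref{eq:main}.
\end{proof}

\section{Concluding remarks}

Once Proposition~\ref{prop:unique} is available, the coaction on \(Y_n\) plays
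no further part.  This is why the dual Nichols algebra, the Hopf pairing and
the double never appear.  On the quantum group side, the only coefficients of
\(\Theta\) that we evaluate are \(\Theta_0\) and \(\Theta_{\gamma_2}\).

The mirror image in \eqref{eq:main} reflects the choice of variables in
\eqref{eq:LG}.  In the variables of \cite{ColoredLG} the result reads
\(V_{n,\cK}(Q^{2\alpha+n},Q^2)=L_\cK(Q^\alpha,Q)\), which is the equality
conjectured there.

\appendix

\section{A dictionary of conventions}

The parameters of \cite{GK} are specialized as in \cite{Liu}:
\[
 q_{11}=q_{22}=-1,\qquad q_{12}=q_{21}=-Q,\qquad q=Q^2,\qquad
 t_1=\frac1{q^{n/2}t},\qquad t_2=\frac t{q^{n/2}} .
\]
Formula \eqref{eq:T} is the operator
\((\phi\ot\lambda_R)(\tau\ot\id)(\id\ot\Delta)\) of \cite[Section~3]{GK}.

Our coproduct on \(U\) is that of \cite{ColoredLG}, where \(W\) is denoted
\(V(n-1,\alpha)\).  The generators called \(E_i,F_i\) in \cite{GP} are our
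\(K_i^{-1}E_i\) and \(F_iK_i\), and the factor called \(K\) there is our
\(Q^\Omega\).  Moving this factor to the left in the product formula of
\cite[Section~1.2]{GP} gives \eqref{eq:Theta}.

With \(\mathsf h_1=-H_2\) and \(\mathsf h_2=H_1+H_2\), we have
\(\Omega=\mathsf h_1\ot\mathsf h_2+\mathsf h_2\ot\mathsf h_1\).  The root
Cartan factor
\(\exp[-\hbar(\mathsf h_1\ot\mathsf h_2+\mathsf h_2\ot\mathsf h_1)]\) of the
\(R\)-matrix in \cite{Liu} is therefore \(Q^{-\Omega}\), in agreement with
\eqref{eq:LG}.

\end{document}
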